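\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OR}{\mathsf{OR}}
\newcommand{\rk}{\mathsf{rk}_\lor}
\newcommand{\frk}{\mathsf{rk}_\lor^*}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}

\title{Rectifier networks for disjointness:\\ size, depth, and Kronecker products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rectifier network represents a Boolean matrix by reachability between the inputs and the outputs of an acyclic graph. Chistikov, Iv\'an, Lubiw, and Shallit used fractional and greedy coverings to bound the size of depth-$2$ networks for the $n\times n$ Kneser-Sierpi\'nski (disjointness) matrix $D_n$, and to prove a direct product theorem. We go beyond both results.

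First, we determine the asymptotic trade-off between size and depth for $D_n$. In large constant depth $d$, the optimal size is $n^{1+\exp(-(1/2+o(1))\,d/\ln d)}$; the previous upper bound was $n^{1+O(1/d)}$. The optimal order of size, $n\log n$, is reached in depth $(2+o(1))\ln\ln n\cdot\ln\ln\ln n$, and this depth is necessary even for size $n\polylog(n)$. Second, in depth $2$, where the exponent $\log\sqrt5$ is known, we show that optimal fractional coverings cost $\Theta(n^{\log\sqrt5}\sqrt{\log n})$. This locates the depth-$2$ complexity within a single factor of $\log n$. Third, we show that the fractional rank is the best possible coefficient in the direct product theorem, for every matrix. This answers open problem~7.5 of Jukna and Sergeev in the negative.
\end{abstract}

\section{Introduction}

A \emph{rectifier network} is a circuit built from OR gates alone. It expresses the Boolean matrix that records which inputs are connected to which outputs. The least number of edges needed for a matrix $M$ is written $\OR(M)$, or $\OR_d(M)$ if the depth may not exceed $d$. The book of Jukna and Sergeev~\cite{js13} surveys these measures.

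A standard test case is the \emph{Kneser-Sierpi\'nski matrix} $D_n$, where $n=2^k$. Its rows and columns are the subsets of a $k$-element set, and its $1$s mark the disjoint pairs. Without a restriction on depth, $\OR(D_n)=\Theta(n\log n)$~\cite{bf15,sel13}. In depth~$2$, Chistikov, Iv\'an, Lubiw, and Shallit~\cite{cils} proved that
\[
\OR_2(D_n)\le n^{\log(9/4)}\polylog(n),
\]
and Alman and Li~\cite{al25} later lowered the exponent to $\log\sqrt5\approx1.161$, which matches the lower bound in~\cite{js13}.

Between these two extremes, the best networks known to us split the $k$ coordinates into blocks and process one block after another. They have size $n^{1+O(1/d)}$ in depth $d$, and they reach size $n\polylog(n)$ only in depth of order $\log n/\log\log n$. We show that this is far from the truth. In our construction a greedy covering of one block leads into a sparse family of sets. Nodes of a sparse family can afford a large fan-out, so the next block is processed faster, and the gains compound.

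\subsubsection*{Our results}

First, we find the depth that a given size requires (Theorem~\ref{th:tradeoff}). For all sizes $s$ with $7n\log n\le s\le n^{1+o(1)}$, the smallest depth of a network of size at most $s$ for $D_n$ is
\[
(2+o(1))\,\Lambda\ln\Lambda,\qquad\text{where }\Lambda=\ln\frac{\log n}{\log(s/n)}.
\]
The theorem also applies when $\Lambda$ is a large constant. It then says that the exponent of $\OR_d(D_n)$ exceeds $1$ by $\exp(-(1/2+o(1))\,d/\ln d)$, where $o(1)$ refers to $d\to\infty$. At the other end of the range, it gives networks of size $7n\log n$ and depth $(2+o(1))\ln\ln n\cdot\ln\ln\ln n$ (Corollary~\ref{cor:tradeoff}).

Second, we refine the bounds in depth~$2$ (Theorem~\ref{th:two}):
\[
\Omega\bigl(n^{\log\sqrt5}\log^{1/2}n\bigr)\le\OR_2(D_n)\le O\bigl(n^{\log\sqrt5}\log^{3/2}n\bigr).
\]
The left-hand side is the exact order of the cost of optimal fractional coverings. The factor $\log n$ that we leave open is the loss in greedy rounding.

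Finally, we turn to the direct product theorem of~\cite{cils}, which states that $\OR(K\otimes M)\ge\frk(K)\cdot\OR(M)$, where $\frk$ is the fractional rank. Open problem~7.5 in~\cite{js13} asks whether $\frk(K)$ can be replaced with the Boolean rank $\rk(K)$. We show that, for every nonzero $K$, it cannot be replaced with any larger number (Theorem~\ref{th:product}). We also give explicit matrices for which the proposed inequality fails by a logarithmic factor.

\section{Discussion and related work}

The \textbf{depth-$2$ exponent} $\log\sqrt5$ is not a contribution of this paper. The lower bound is due to Jukna and Sergeev~\cite[Lemma~4.2]{js13}. Chistikov et al.~\cite{cils} reduced the upper bound to an optimization problem and suggested its value on numerical evidence. The exponent was determined in~\cite[Appendix~C]{al25}; see also Ye~\cite{ye26}, who characterizes depth-$2$ OR circuits for arbitrary Kronecker powers up to subexponential factors. Our upper bound in depth~$2$ uses the fractional coverings of~\cite[Appendix~C]{cils}. What we add is a quantitative stability estimate for the optimization problem and a dual solution that combines $\Theta(\log n)$ submatrices.

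For \textbf{larger depth}, the block construction (see~\cite[Lemma~1.1]{agp23}) turns the exponent $1+c$ in depth~$2$ into $1+2c/d$ in even depth $d$. For $\OR_d(D_n)$ this gives $1+0.322/d$. We know of no earlier lower bound beyond $\Omega(n\log n)$ for $d\ge3$. Our lower bound extends the counting argument of~\cite{js13} from rectangles to paths, and Lemma~\ref{l:hubs} below is a variant of the greedy covering in~\cite[Section~6]{cils}. The new ingredient in the upper bound is the way such coverings are chained. It is essential that a pair may be connected by many paths: for linear circuits over fields, Tomar~\cite{tomar} derives the lower bound $n^{1+\Omega(1/d^2)}$, conditionally on a recent theorem about asymptotic spectra of tensors.

Networks for $D_n$ are closely related to \textbf{transitive-closure spanners} of the directed hypercube. Bhattacharyya et al.~\cite{bgjrw} determined the size of such spanners of diameter~$2$ up to a polylogarithmic factor, as $n^c$ with a numerically estimated $c\approx1.1620$. (The exact constant is $\log\sqrt5=1.1609\ldots$, since these spanners and depth-$2$ networks can be converted into each other at a constant-factor cost.) Remark~\ref{r:shortcuts} restates our trade-off in this setting.

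The \textbf{direct product} question goes back to Find et al.~\cite{find}. Our answer is a short combination of two known facts. One is the lower bound of Jukna and Sergeev~\cite[Theorem~3.20]{js13} for products with matrices that have no large rectangles. The other is that the Boolean rank of Kronecker powers grows at the rate of the fractional rank, as shown by Karchmer, Kushilevitz, and Nisan~\cite{kkn}; see also~\cite{hp21,jukna22} on the Boolean rank of products.

\section{Rectifier networks and coverings}

We write $\log$ for the binary logarithm, $\ln$ for the natural one, and $[k]$ for $\{1,\dots,k\}$.

\subsubsection*{Rectifier networks}

A \emph{rectifier network} is a directed acyclic graph in which some sources are designated as inputs and some sinks as outputs. It \emph{expresses} the matrix $M$ with $M_{ij}=1$ exactly when output $i$ is reachable from input $j$. Its \emph{size} is the number of edges, and its \emph{depth} is the length of a longest path. (In~\cite{cils} all maximal paths must have the same length $d$. This changes $\OR_d$ by a factor of at most $d$.)

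Complementing the sets that index the outputs turns disjointness into inclusion. A network for $D_n$ can therefore be viewed as follows: its inputs and outputs are indexed by subsets of $[k]$, and input $X$ reaches output $T$ if and only if $X\subseteq T$.

\subsubsection*{Coverings of Boolean matrices}

A \emph{rectangle} is an all-$1$ submatrix, and its \emph{cost} is the number of its rows plus the number of its columns. A \emph{covering} of $M$ is a set of rectangles that together contain all $1$s of $M$. Let $\cov(M)$ be the least total cost of a covering, and let $\rk(M)$ be the least number of rectangles in one. Middle nodes of a depth-$2$ network correspond to rectangles, and a direct edge can be subdivided, so
\begin{equation}\label{eq:cov}
\OR_2(M)\le\cov(M)\le2\,\OR_2(M).
\end{equation}

\section{Fractional and greedy coverings}

Consider a finite set $U$ and a family of its subsets with positive costs. A \emph{fractional covering} gives each subset a nonnegative multiplicity, so that every element of $U$ is covered with total multiplicity at least~$1$. Let $\tau$ and $\tau^*$ be the least costs of an ordinary and of a fractional covering. The fractional versions of $\cov$ and $\rk$ are denoted by $\cov^*$ and $\frk$. We need two classical facts.

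\begin{lemma}[weak duality]\label{l:dual}
Suppose the elements of $U$ have nonnegative weights, and the weight of every set in the family is at most its cost. Then $\tau^*$ is at least the weight of $U$.
\end{lemma}

\begin{lemma}[greedy rounding~\cite{lovasz,chvatal}]\label{l:greedy}
If $U$ is nonempty, then $\tau^*\le\tau\le(1+\ln|U|)\,\tau^*$.
\end{lemma}

\subsubsection*{Entropy estimates}

Let $H(\theta)=-\theta\ln\theta-(1-\theta)\ln(1-\theta)$. Recall that $e^{kH(t/k)}/(k+1)\le\binom kt\le e^{kH(t/k)}$. For $|\xi|\le1$ we have
\begin{equation}\label{eq:entropy}
(1-\xi^2)\Bigl(\ln2+\frac{\xi^2}6\Bigr)\le H\Bigl(\frac{1+\xi}2\Bigr)\le\ln2-\frac{\xi^2}2 .
\end{equation}
Indeed, $H(\frac{1+\xi}2)=\sum_{r\ge1}\frac{1-\xi^{2r}}{2r(2r-1)}$, and the coefficients sum to $\ln2$. This gives the upper bound. For the lower bound, use $1-\xi^{2r}\ge(1-\xi^2)(1+\xi^2)$ for $r\ge2$, and $\ln2-\frac12>\frac16$.

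Put $V(j)=\sum_{i\le j}\binom ki$. We will use the standard estimates $V(j+1)\le(k+1)V(j)$ and $V(\lfloor t\rfloor)\le(ek/t)^t$, the latter for real $t$ with $0<t\le k$.

\section{Size and depth for Kneser-Sierpi\'nski matrices}

\begin{theorem}\label{th:tradeoff}
For every $\eps>0$ there is a $\Lambda_0$ with the following property. Let $n=2^k$ with $k\ge2$, let $b\ge\ln k$ be real, and suppose that $\Lambda=\ln(k/b)\ge\Lambda_0$. Then:
\begin{enumerate}
\item[(a)] $D_n$ has a network of size at most $7ne^b$ and depth at most $(2+\eps)\Lambda\ln\Lambda$;
\item[(b)] every network for $D_n$ of size at most $7ne^b$ has depth at least $(2-\eps)\Lambda\ln\Lambda$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:tradeoff}
\begin{enumerate}
\item[(i)] For every $\eps\in(0,1/2)$, every sufficiently large $d$, and all $n=2^k\ge n_0(\eps,d)$,
\[
n^{1+\exp(-(1/2+\eps)\,d/\ln d)}\le\OR_d(D_n)\le n^{1+\exp(-(1/2-\eps)\,d/\ln d)}.
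\]
\item[(ii)] The smallest depth of a network of size at most $7n\log n$ for $D_n$ is $(2+o(1))\ln\ln n\cdot\ln\ln\ln n$. The same holds for size $n\log^cn$, for every fixed $c>1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $b=ke^{-\Lambda}$ with $\Lambda=\frac{1\pm\eps}2\cdot\frac d{\ln d}$. Then $7ne^b=7n^{1+e^{-\Lambda}/\ln2}$, and $\Lambda\ln\Lambda\sim\frac{1\pm\eps}2\,d$ as $d\to\infty$. Since $(2+\eps)\frac{1-\eps}2<1<(2-\eps)\frac{1+\eps}2$, parts (a) and (b) give the two bounds. For (ii), take $b=\ln k$ in (a) and $b=c\ln k$ in (b). In both cases $\Lambda\sim\ln\ln n$.
\end{proof}

In both parts of the proof of Theorem~\ref{th:tradeoff} we fix a small $\eta\in(0,1/4)$ and assume that $\Lambda$ is sufficiently large in terms of $\eta$. This forces $k$ and $b$ to be large too. Constants hidden in $O_\eta(\cdot)$ depend only on $\eta$.

\subsubsection*{Upper bound}

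Every node of our network carries a subset of $[k]$ as a label, with input $X$ labelled $X$ and output $T$ labelled $T$. Every edge goes from a set to one of its supersets. Hence no path joins $X$ to $T$ unless $X\subseteq T$, and it is enough to connect all pairs with $X\subseteq T$.

Put $\lambda=(1+\eta)\Lambda$. If $b\le G\le k$, then $\ln(ek\lambda/G)\le1+\Lambda+\ln\lambda\le\lambda$. Therefore
\begin{equation}\label{eq:ball}
V(\lfloor G/\lambda\rfloor)\le e^G\qquad\text{and}\qquad V(\lceil G/\lambda\rceil)\le(k+1)\,e^G .
\end{equation}
In other words, a fan-out of about $e^G$ allows a single edge to add $G/\lambda$ elements.

Part (a) follows from Lemmas~\ref{l:short} and~\ref{l:long}, which deal with short and long pairs respectively.

\begin{lemma}\label{l:short}
For every integer $L\ge1$ there is a labelled network $\cN_L$ of size at most $3n(e^b+1)$ and depth at most $4L\lambda/b+2$ that connects $X$ to $T$ whenever $X\subseteq T$ and $|T\setminus X|\le L$.
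\end{lemma}

\begin{lemma}\label{l:long}
Let $\kappa(\eta)=\frac{(1+\eta)^2(e^\eta-1)}{\eta(1-\eta)}$. There are positive integers $L=O_\eta(b)$ and $\Delta\le2\kappa(\eta)\Lambda\ln\Lambda+O_\eta(\Lambda)$, and a set $E$ of at most $n/k^3$ pairs $(S,S')$ with $S\subseteq S'\subseteq[k]$, such that the following holds. Whenever $X\subseteq T$ and $|T\setminus X|>L$, there is a chain
\[
X\subseteq S_0\subseteq S_1\subseteq\dots\subseteq S_t\subseteq T
\]
with $t\le\Delta$, $|S_0\setminus X|\le L$, $|T\setminus S_t|\le L$, and $(S_{i-1},S_i)\in E$ for $1\le i\le t$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:short}]
Let $j=\max(1,\lfloor b/\lambda\rfloor)$. Then $j\ge b/(2\lambda)$, and $V(j)\le e^b+1$ by~\eqref{eq:ball} and $k\le e^b$. The inner nodes are the pairs $(a,S)$, labelled $S$, where $a\ge0$ is an integer and $aL\le|S|<(a+2)L$. There are at most $2n$ of them. We draw an edge
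\begin{itemize}
\item from input $X$ to $(\lfloor|X|/L\rfloor,X)$;
\item from $(a,S)$ to $(a,S')$ if $S\subseteq S'$ and $|S'\setminus S|=j$;
\item from $(a,S)$ to output $T$ if $S\subseteq T$ and $|T\setminus S|<j$.
\end{itemize}
The size is at most $n+2nV(j)$, and the depth is at most $2L/j+2$. If $|T\setminus X|\le L$ and $a=\lfloor|X|/L\rfloor$, then $(a,S)$ is a node for every $S$ between $X$ and $T$. So a path from $X$ can add the elements of $T\setminus X$, $j$ at a time, and then leave for output $T$.
\end{proof}

For Lemma~\ref{l:long} we need sparse families that can be entered by adding few elements.

\begin{lemma}\label{l:hubs}
For every $I\subseteq[k]$ and all integers $0\le r\le s$ there is a family $\cH(I,s,r)$ of at most $3k\cdot2^{|I|}/\binom sr$ subsets of $I$ with the following property. If $X\subseteq T\subseteq I$ and $|T\setminus X|=s$, then some $S\in\cH(I,s,r)$ satisfies $X\subseteq S\subseteq T$ and $|S\setminus X|=r$.
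\end{lemma}

\begin{proof}
There are at most $3^k$ such pairs $(X,T)$, and each is served by exactly $\binom sr$ sets $S$. Giving every $S\subseteq I$ multiplicity $1/\binom sr$ yields a fractional covering. Apply Lemma~\ref{l:greedy}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:long}]
Put $u=10b$, $A=8e^2/(1-e^{-\eta^2})$, and $L=\lceil Au\rceil$. We handle each value $z=|T\setminus X|$ with $L<z\le k$ separately, and let $E$ be the union of the resulting sets of pairs.

\emph{Parameters.} Let $m\ge0$ be the largest integer with $Aue^{\eta m}\le z$. Note that $m\le\Lambda/\eta$. For $0\le i\le m$ define
\[
u_i=\lceil ue^{\eta i}\rceil,\qquad g_i=1+\eta(1-\eta)(m-i),\qquad s_i=u_i\lceil e^{1+g_i}\rceil,\qquad G_i=\sum_{h=0}^iu_hg_h .
\]
Since $s_i\le4e^2ue^{\eta m}e^{-\eta^2(m-i)}$, the choice of $A$ and $m$ gives
\begin{equation}\label{eq:room}
2\sum_{i=0}^ms_i\le z\le Ae^\eta u_m .
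\end{equation}
In particular, $m+1\le k$ and $b\le G_i\le\sum_hs_h\le k$. Moreover,
\begin{equation}\label{eq:gain}
\ln\binom{s_i}{u_i}\ge u_i\ln\frac{s_i}{u_i}\ge u_i(1+g_i)\ge u_ig_i+10\ln k .
\end{equation}

\emph{The pairs.} Let $\cF_i$ consist of all $S\subseteq[k]$ for which some initial segment of $[k]$ can be cut, from left to right, into nonempty intervals $I_0,\dots,I_i$ with
\[
S\cap I_h\in\cH(I_h,s_h,u_h)\qquad\text{for all }h\le i.
\]
Define $\cF'_i$ in the same way, but cut a final segment from right to left and use the families $\cH(I_h,s_h,s_h-u_h)$. There are at most $k^{i+1}$ choices of intervals. So Lemma~\ref{l:hubs} and~\eqref{eq:gain} give
\[
|\cF_i|,\ |\cF'_i|\le n\prod_{h=0}^i\frac{3k^2}{\binom{s_h}{u_h}}\le nk^{-7}e^{-G_i}.
\]
Let $j_i=\lceil G_i/\lambda\rceil$. For each $i$, put into $E$ all pairs $S\subseteq S'$ with $|S'\setminus S|\le j_i$ such that $S\in\cF_i$ or $S'\in\cF'_i$. By~\eqref{eq:ball}, these are at most $2(k+1)nk^{-7}\le nk^{-5}$ pairs. There are at most $k^2$ choices of $z$ and $i$, so $|E|\le n/k^3$.

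\emph{The chain.} Let $X\subseteq T$ and $|T\setminus X|=z$. By~\eqref{eq:room}, we can cut off intervals $I_0,\dots,I_m$ from the left end of $[k]$ and $I'_0,\dots,I'_m$ from the right end, all disjoint, so that each of $I_i$ and $I'_i$ contains exactly $s_i$ elements of $T\setminus X$. Lemma~\ref{l:hubs} provides sets
\begin{align*}
P_i&\in\cH(I_i,s_i,u_i), & X\cap I_i&\subseteq P_i\subseteq T\cap I_i, & |P_i\setminus X|&=u_i,\\
Q_i&\in\cH(I'_i,s_i,s_i-u_i), & X\cap I'_i&\subseteq Q_i\subseteq T\cap I'_i, & |(T\cap I'_i)\setminus Q_i|&=u_i.
\end{align*}
Let $X_i=X\cup P_0\cup\dots\cup P_i$. Let $T_i$ be obtained from $T$ by replacing $T\cap I'_h$ with $Q_h$ for all $h\le i$. With $Y=X_m\cup Q_0\cup\dots\cup Q_m$ we have
\[
X\subseteq X_0\subseteq\dots\subseteq X_m\subseteq Y\subseteq T_m\subseteq\dots\subseteq T_0\subseteq T,
\]
and $|X_0\setminus X|=|T\setminus T_0|=u_0\le L$.

Every set between $X_i$ and $X_{i+1}$ coincides with $P_h$ on $I_h$ for all $h\le i$, so it belongs to $\cF_i$. Hence $\lceil u_{i+1}/j_i\rceil$ pairs from $E$ lead from $X_i$ to $X_{i+1}$. Similarly, every set between $T_{i+1}$ and $T_i$ belongs to $\cF'_i$, and the same number of pairs leads from $T_{i+1}$ to $T_i$. All sets between $X_m$ and $Y$ belong to $\cF_m$, and all sets between $Y$ and $T_m$ belong to $\cF'_m$. So we get from $X_m$ to $T_m$ in at most $z/j_m+2\le Ae^\eta\lambda+2$ steps, by~\eqref{eq:room} and $G_m\ge u_m$. Altogether, the number of steps from $X_0$ to $T_0$ is at most
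\begin{equation}\label{eq:steps}
2\lambda\sum_{i=0}^{m-1}\frac{u_{i+1}}{G_i}+O_\eta(\Lambda).
\end{equation}

\emph{Its length.} The numbers $g_h$ decrease, so $G_i\ge g_iu\,(e^{\eta(i+1)}-1)/(e^\eta-1)$. Also $u_{i+1}\le(1+\eta)ue^{\eta(i+1)}$, because $u\ge1/\eta$. Using $g_i\ge1$, we obtain
\[
\frac{u_{i+1}}{G_i}\le(1+\eta)(e^\eta-1)\left(\frac1{g_i}+\frac1{e^{\eta(i+1)}-1}\right).
\]
The second terms in the parentheses sum to $O_\eta(1)$. The first terms sum to at most
\[
\frac1{\eta(1-\eta)}\sum_{t=1}^m\frac1t\le\frac{\ln\Lambda}{\eta(1-\eta)}+O_\eta(1).
\]
Thus~\eqref{eq:steps} is at most $2\kappa(\eta)\Lambda\ln\Lambda+O_\eta(\Lambda)$, uniformly in $z$.
\end{proof}

We can now prove Theorem~\ref{th:tradeoff}(a). Take $L$, $\Delta$, and $E$ from Lemma~\ref{l:long}, and take two copies of $\cN_L$. Name the outputs of the first copy $(0,S)$. For $1\le t\le\Delta$ and $(S,S')\in E$, add an edge from $(t-1,S)$ to $(t,S')$, creating these nodes as needed. Join each node $(0,S)$, and each node $(t,S)$ that has an incoming edge, to input $S$ of the second copy. The inputs of the new network are those of the first copy, and the outputs are those of the second.

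By the two lemmas, every $X$ is connected to every $T\supseteq X$. Since $\Lambda\le\ln k$, we have $\Delta\le k$, so the size is at most
\[
6n(e^b+1)+n+2\Delta|E|\le7ne^b .
\]
The depth is at most $2(4L\lambda/b+2)+\Delta+1\le2\kappa(\eta)\Lambda\ln\Lambda+O_\eta(\Lambda)$. As $\kappa(\eta)\to1$ for $\eta\to0$, part~(a) follows.

\subsubsection*{Lower bound}

We find a path all of whose edges are shared by many pairs, and show that such a path can only advance slowly. Put
\[
z=\lceil be^{\eta\Lambda}\rceil,\qquad x=\lfloor(k-z)/2\rfloor,\qquad y=k-x-z .
\]
Then $z\le2ke^{-(1-\eta)\Lambda}$. For large $\Lambda$ we have $y\ge k/3$, $10b\le z$, and $3z^2/k\le12be^{-(1-2\eta)\Lambda}\le b$.

\begin{lemma}\label{l:path}
If $D_n$ has a network of size at most $7ne^b$ and depth $d$, then there are integers $0=p_0\le p_1\le\dots\le p_{d'}=z$ with $d'\le d$ such that, for all $i<d'$,
\[
(p_{i+1}-p_i)\ln\frac yz\le5b+\ln\binom z{p_i}.
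\]
\end{lemma}

\begin{proof}
For a node $v$, let $S(v)$ be the union of all sets $X$ such that input $X$ reaches $v$. These sets grow along every path. They are equal to $X$ at input $X$ and to $T$ at output $T$.

There are $P=k!/(x!\,y!\,z!)$ pairs $X\subseteq T$ with $|X|=x$ and $|T|=x+z$. Fix one path for each pair, and call an edge \emph{busy} if it lies on at least $P/(8ne^b)$ of these paths. The other edges together meet fewer than $P$ paths. Hence one of the paths has only busy edges. Let $x+p_0,\dots,x+p_{d'}$ be the sizes of the sets $S(v)$ along it.

Consider an edge $(v,v')$ of this path, with $|S(v)|=x+p$ and $|S(v')|=x+p+\delta$, and put $q=z-p-\delta$. Every pair whose path uses this edge satisfies $X\subseteq S(v)$ and $T\supseteq S(v')$. There are at most $\binom{x+p}p\binom{y+q}q$ such pairs. Since the edge is busy,
\[
8ne^b\ge\frac P{\binom{x+p}p\binom{y+q}q}
=\binom k{x+p}\frac{(y+q+\delta)!}{(y+q)!}\cdot\frac{q!}{\binom zp\,(q+\delta)!}
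\ge\binom k{x+p}\frac{(y/z)^\delta}{\binom zp}.
\]
Now $|2(x+p)-k|\le2z$, so~\eqref{eq:entropy} gives
\[
\binom k{x+p}\ge\frac{ne^{-3z^2/k}}{k+1}\ge ne^{-3b}.
\]
Combine the two estimates, take logarithms, and use $8\le e^b$.
\end{proof}

To prove Theorem~\ref{th:tradeoff}(b), we bound $d'$ from below by an integral. For real $t\in[0,z]$ put
\[
\hat t=\max\bigl(5b,\min(t,z-t)\bigr),\qquad\varphi(t)=\hat t\,\ln\frac{e^2z}{\hat t}.
\]
The function $t\ln(ez/t)$ increases on $(0,z]$, so $\ln\binom zp\le\hat p\ln(ez/\hat p)$. Together with $5b\le\hat p$, this turns the inequality of Lemma~\ref{l:path} into
\[
R\,(p_{i+1}-p_i)\le\varphi(p_i),\qquad\text{where }R=\ln\frac yz\ge(1-\eta)\Lambda-\ln6 .
\]
The function $\varphi$ is Lipschitz with constant $W=\ln\frac{ez}{5b}=\eta\Lambda+O(1)$, and $R>W$. So $\varphi(t)\ge(R-W)(p_{i+1}-p_i)$ for all $t\in[p_i,p_{i+1}]$. The integral of $1/\varphi$ over this interval is therefore at most $1/(R-W)$. Summing over $i$, we get
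\[
\frac d{R-W}\ge\int_0^z\frac{dt}{\varphi(t)}\ge2\int_{5b}^{z/2}\frac{dt}{t\ln(e^2z/t)}=2\ln(W+1)-2\ln\ln(2e^2).
\]
Hence $d\ge2(1-2\eta)\Lambda\ln\Lambda-O_\eta(\Lambda)$. Choosing $\eta$ small completes the proof of Theorem~\ref{th:tradeoff}.

\begin{remark}\label{r:shortcuts}
Apply Lemma~\ref{l:long} with $b=\ln k$, and add the pairs in $E$ as shortcuts to the directed $k$-dimensional hypercube. Every $X$ then reaches every $T\supseteq X$ in at most $2L+\Delta$ steps. So $2^k/k^3$ shortcuts reduce the diameter from $k$ to $(2+o(1))\ln k\ln\ln k$. Even $2^k\poly(k)$ shortcuts cannot do asymptotically better: a graph with $s$ edges and diameter $d$ unrolls into a network of depth $d$ and size at most $d(s+n)$, to which part~(b) applies.
\end{remark}

\section{Kneser-Sierpi\'nski matrices in depth 2}

In this section the $1$s of $D_n$ are again viewed as pairs $(X,Y)$ of disjoint sets. Note that $n^{\log\sqrt5}=5^{k/2}$.

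\begin{theorem}\label{th:two}
$\cov^*(D_n)=\Theta(k^{1/2}\,5^{k/2})$. Consequently,
\[
\Omega(k^{1/2}\,5^{k/2})\le\OR_2(D_n)\le O(k^{3/2}\,5^{k/2}).
\]
\end{theorem}

The second statement follows from the first by~\eqref{eq:cov} and Lemma~\ref{l:greedy}, as $D_n$ has $3^k$ ones. We prove the first one by exhibiting a fractional covering and a dual solution.

\subsubsection*{A fractional covering}

Let $x+y+z=k$ and $z=i+j$. Following~\cite{cils}, associate with each set $S$ of size $x+i$ the rectangle of all pairs $X\subseteq S$, $Y\subseteq[k]\setminus S$ with $|X|=x$ and $|Y|=y$. Every disjoint pair of these sizes lies in $\binom zi$ such rectangles. So all these pairs are fractionally covered at cost
\begin{equation}\label{eq:cost}
\binom k{x+i}\left(\binom{x+i}i+\binom{y+j}j\right)\Big/\binom zi .
\end{equation}

Define the continuous homogeneous function $h(a,u)=(a+u)\ln(a+u)-a\ln a-u\ln u$ for $a,u\ge0$. Call a point $(\alpha,\beta,\mu,\nu)$ \emph{balanced} if its coordinates are nonnegative and sum to $1$, and $h(\alpha,\mu)=h(\beta,\nu)$. For such a point write
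\[
p=\alpha+\mu,\qquad q=\beta+\nu,\qquad m=h(\alpha,\mu),\qquad\Phi=h(p,q)+m-h(\mu,\nu).
\]
Thus $\Phi$ is the exponential growth rate of~\eqref{eq:cost} when $(x,y,i,j)\approx k(\alpha,\beta,\mu,\nu)$.

\begin{lemma}\label{l:stable}
There is a constant $c>0$ such that all balanced points satisfy
\[
\Phi\le\tfrac12\ln5-c\bigl((\alpha-\tfrac25)^2+(\beta-\tfrac25)^2\bigr).
\]
Moreover, $\Phi=\frac12\ln5$ only at the point $(\frac25,\frac25,\frac1{10},\frac1{10})$.
\end{lemma}

\begin{proof}
If $m=0$, then $\Phi\le\ln2<\frac12\ln5$. Assume that $m>0$, so that all four coordinates are positive. The idea is to replace $\mu$ and $\nu$ with their harmonic mean $\bar\mu=2\mu\nu/(\mu+\nu)$. Let $\xi=(\mu-\nu)/(\mu+\nu)$. Since $(\mu+\nu)(1-\xi^2)=2\bar\mu$, the bounds~\eqref{eq:entropy} give
\begin{equation}\label{eq:two-terms}
h(p,q)\le\ln2-\tfrac12(p-q)^2,\qquad h(\mu,\nu)\ge\bar\mu\ln4+\tfrac13\bar\mu\xi^2 .
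\end{equation}

It remains to bound $m$. For $\sigma>0$, define $w=w(\sigma)>1$ by $h(w-1,1)=\sigma$. We claim that $\psi(\sigma)=w(\sigma)/\sigma$ is convex. With $\ell=\ln\frac w{w-1}$, we have $w'=1/\ell>0$ and $w''=1/(w(w-1)\ell^3)>0$. Also
\[
\sigma^3\psi''=w''\sigma^2-2w'\sigma+2w .
\]
The right-hand side is positive whenever $(w')^2<2ww''$. This condition is equivalent to $(w-1)\ell<2$, which holds because $\ell\le1/(w-1)$. The claim follows.

By homogeneity, $p=\mu\,w(m/\mu)=m\,\psi(m/\mu)$, and likewise $q=m\,\psi(m/\nu)$. The number $m/\bar\mu$ is the average of $m/\mu$ and $m/\nu$. So convexity gives
\[
\bar p:=\bar\mu\,w(m/\bar\mu)=m\,\psi(m/\bar\mu)\le\frac{p+q}2=\frac12 .
\]
Put $\theta=\bar\mu/\bar p=1/w(m/\bar\mu)$. Since $w$ is increasing, $\theta$ lies between $\mu/p$ and $\nu/q$. By the definition of $w$, we have $m=h(\bar p-\bar\mu,\bar\mu)=\bar pH(\theta)$. As $H''\le-4$, expansion at $1/5$ gives $H(\theta)\le\ln\frac54+\theta\ln4-2(\theta-\frac15)^2$. Hence
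\[
m\le\tfrac12\ln\tfrac54+\bar\mu\ln4-2\bar p\,(\theta-\tfrac15)^2 .
\]
Combining this with~\eqref{eq:two-terms}, we obtain
\begin{equation}\label{eq:deficit}
\rho:=\tfrac12\ln5-\Phi\ \ge\ \tfrac12(p-q)^2+\tfrac13\bar\mu\xi^2+2\bar p\,(\theta-\tfrac15)^2 .
\end{equation}

So $\rho\ge0$, and $\rho=0$ forces $p=q=\frac12$, $\mu=\nu$, and $\mu/p=\frac15$. This is the point in the statement. In a neighbourhood of it, $\bar\mu$ and $\bar p\ge\bar\mu$ are bounded away from $0$. There~\eqref{eq:deficit} shows that $p-q$, $\mu-\nu$, and $\theta-\frac15$ are all $O(\sqrt\rho)$. It follows that $p$ and $q$ are $\frac12+O(\sqrt\rho)$, that $\mu/p$ and $\nu/q$ are $\frac15+O(\sqrt\rho)$, and so that $\alpha$ and $\beta$ are $\frac25+O(\sqrt\rho)$. Outside this neighbourhood $\rho$ is bounded away from $0$, because $\Phi$ is continuous and the set of balanced points is compact.
\end{proof}

Given $x$ and $y$, put $\alpha=x/k$ and $\beta=y/k$. The difference $h(\alpha,\mu)-h(\beta,z/k-\mu)$ is nonpositive at $\mu=0$ and nonnegative at $\mu=z/k$. So there is a balanced point with these $\alpha$ and $\beta$. We use the covering above with $i=\lfloor\mu k\rfloor$.

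In all cases~\eqref{eq:cost} is at most $e^{k\Phi}\poly(k)$. If some coordinate of the balanced point is less than $1/20$, then $\Phi$ is bounded away from $\frac12\ln5$, by Lemma~\ref{l:stable} and compactness. All such pairs $x,y$ together contribute $o(5^{k/2})$. Otherwise, rounding changes only constant factors, and Stirling's formula gives a factor $\Theta(k^{-1/2})$ for each binomial coefficient. Then~\eqref{eq:cost} is $O(k^{-1/2}e^{k\Phi})$. By Lemma~\ref{l:stable},
\[
\cov^*(D_n)\le o(5^{k/2})+O(k^{-1/2}\,5^{k/2})\sum_{x,y}e^{-c((x-2k/5)^2+(y-2k/5)^2)/k}=O(k^{1/2}\,5^{k/2}).
\]

\subsubsection*{A dual solution}

Let $k$ be large, and let $J$ be the set of integers in $[2k/5,\,2k/5+\sqrt k]$. For $x,y\in J$ write $z=k-x-y$ and $N_z=k^{-1/4}\binom kz^{1/2}$. Give weight $\gamma/N_z$ to each disjoint pair $(X,Y)$ with sizes $x,y\in J$, and weight $0$ to all other pairs.

\begin{lemma}\label{l:feasible}
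If $\gamma>0$ is a sufficiently small absolute constant, then the weight of every rectangle is at most its cost.
\end{lemma}

\begin{proof}
Take a rectangle of positive weight with $r$ rows and $r'$ columns. Let $r_x$ be the number of its rows of size $x$, and $r'_y$ the number of its columns of size $y$. The union of its row sets has some size $\ell$ with $2k/5\le\ell\le3k/5$, and all its column sets avoid this union. Hence $r_x\le R_x:=\binom\ell x$ and $r'_y\le R'_y:=\binom{k-\ell}y$. Below, $x$ and $y$ range over those elements of $J$ for which $x\le\ell$ and $y\le k-\ell$.

Let $B_t$ be a binomial random variable with $t$ trials and success probability $z/k=1/5+o(1)$. Then
\[
\frac{R_xR'_y}{\binom kz}=\frac{\Pr[B_\ell=\ell-x]\cdot\Pr[B_{k-\ell}=k-\ell-y]}{\Pr[B_k=z]}=O(k^{-1/2}),
\]
because each probability in the numerator is $O(k^{-1/2})$ and the denominator is $\Theta(k^{-1/2})$. So $R_xR'_y=O(N_z^2)$, and the weight of the rectangle is at most
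\[
O(\gamma)\sum_x\frac{r_x}{\sqrt{R_x}}\cdot\sum_y\frac{r'_y}{\sqrt{R'_y}} .
\]
We have $r_x/\sqrt{R_x}\le\min(\sqrt{R_x},\,r/\sqrt{R_x})$ and $R_{x+1}/R_x=(\ell-x)/(x+1)\le1/2$. So the terms with $R_x\le r$ and the terms with $R_x>r$ are each dominated by a geometric series with first term $\sqrt r$ and ratio $1/\sqrt2$. The sum over $x$ is thus at most $7\sqrt r$, and in the same way the sum over $y$ is at most $7\sqrt{r'}$. The weight is $O(\gamma\sqrt{rr'})$, which is at most $r+r'$ for small $\gamma$.
\end{proof}

It remains to add up the weights. For $x,y\in J$ we have $|x-y|\le\sqrt k$, so the number of disjoint pairs of these sizes is $\binom kz\binom{k-z}x=\Theta\bigl(k^{-1/2}\binom kz2^{k-z}\bigr)$. Since $z=k/5+O(\sqrt k)$, we also have $\binom kz4^{k-z}=\Theta(k^{-1/2}\,5^k)$. The total weight of these pairs is therefore
\[
\Theta\Bigl(k^{-1/4}\sqrt{\tbinom kz4^{k-z}}\Bigr)=\Theta(k^{-1/2}\,5^{k/2}).
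\]
There are $\Theta(k)$ choices of $x,y\in J$. Lemmas~\ref{l:dual} and~\ref{l:feasible} now give $\cov^*(D_n)=\Omega(k^{1/2}\,5^{k/2})$, which completes the proof of Theorem~\ref{th:two}.

\section{Upper bound for Kronecker products}

The \emph{Kronecker product} $K\otimes M$ has the entry $K_{ij}M_{ab}$ in row $(i,a)$ and column $(j,b)$. We write $|M|$ for the number of $1$s in $M$.

\begin{theorem}\label{th:product}
For every nonzero Boolean matrix $K$,
\[
\inf_{M\ne0}\frac{\OR(K\otimes M)}{\OR(M)}=\frk(K).
\]
\end{theorem}

The inequality ``$\ge$'' is the direct product theorem of~\cite[Section~7]{cils}. For the converse, we use matrices whose $\OR$-complexity is essentially a multiple of a Boolean rank. For a prime $q$, let $Q_q$ be the incidence matrix of the projective plane over $\mathbb F_q$. It has $N=q^2+q+1$ rows and columns, it has $(q+1)N$ ones, and it contains no $2\times2$ rectangle.

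\begin{lemma}\label{l:plane}
For every $m_1\times n_1$ Boolean matrix $A$,
\[
\rk(A)\,|Q_q|\le\OR(A\otimes Q_q)\le\Bigl(1+\frac{m_1+n_1}{q+1}\Bigr)\rk(A)\,|Q_q| .
\]
\end{lemma}

\begin{proof}
For the upper bound, take a covering of $A$ with $\rk(A)$ rectangles. For each rectangle $R\times C$ in it, build a separate depth-$1$ network for $Q_q$. Feed its input $b$ from all inputs $(j,b)$ with $j\in C$, and join its output $a$ to all outputs $(i,a)$ with $i\in R$. This takes at most $|Q_q|+(m_1+n_1)N$ edges per rectangle.

The lower bound is a case of~\cite[Theorem~3.20]{js13}; we include the argument. For a node $v$, let $\mathrm{To}(v)$ be the set of all $a$ such that $v$ reaches some output $(i,a)$. Let $\mathrm{From}(v)$ be the set of all $b$ such that some input $(j,b)$ reaches $v$. These two sets form a rectangle in $Q_q$.

For each $1$-entry $((i,a),(j,b))$, fix a path and choose its first edge $(v,v')$ with $\mathrm{To}(v')=\{a\}$. Either $v$ is an input or $|\mathrm{To}(v)|\ge2$, and in both cases $\mathrm{From}(v)=\{b\}$. So the chosen edge determines $(a,b)$. The first coordinates of the outputs and inputs connected through any edge form a rectangle in $A$. For each $1$-entry $(a,b)$ of $Q_q$, the rectangles of the edges chosen for it cover $A$. So there are at least $\rk(A)$ such edges for each $(a,b)$.
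\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:product}]
Let $\rho$ be the infimum, and let $r_t=\rk(K^{\otimes t})$, with $r_0=1$. Take $M=K^{\otimes t}\otimes Q_q$ and let $q\to\infty$. Lemma~\ref{l:plane} shows that $\rho\le r_{t+1}/r_t$ for every $t\ge0$, and so $\rho^t\le r_t$. A product of fractional coverings is a fractional covering of the product. By Lemma~\ref{l:greedy},
\begin{equation}\label{eq:powers}
r_t\le(1+t\ln|K|)\,\frk(K)^t .
\end{equation}
Taking $t$th roots and letting $t\to\infty$ gives $\rho\le\frk(K)$.
\end{proof}

Thus the inequality $\OR(K\otimes M)\ge\rk(K)\cdot\OR(M)$ holds for all $M$ if and only if $\rk(K)=\frk(K)$. It can fail by a logarithmic factor already for small explicit matrices.

\begin{corollary}
Let $K$ be the $m\times m$ matrix with $0$s on the diagonal and $1$s elsewhere, where $m\ge2$. Let $M=K\otimes Q_q$ for a prime $q$ with $2m^2\le q\le4m^2$. Then $\rk(K)\ge\log m$, while $\OR(K\otimes M)=O(\OR(M))$.
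\end{corollary}

\begin{proof}
The rows of $K$ are distinct, so $\rk(K)\ge\log m$. For a uniformly random $R\subseteq[m]$, the rectangle $R\times([m]\setminus R)$ contains each $1$-entry with probability $1/4$, so $\frk(K)\le4$. By~\eqref{eq:powers}, $\rk(K\otimes K)\le16(1+4\ln m)$. Lemma~\ref{l:plane} now gives $\OR(M)\ge|Q_q|\log m$ and $\OR(K\otimes M)\le32(1+4\ln m)\,|Q_q|$.
\end{proof}

\end{document}
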